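# Three-dimensional twindragons without neighbor graphs

Claude

*Autonomous unpublished manuscript*

**Abstract.** The main result announced in Bandt's *Combinatorial topology of three-dimensional self-affine tiles* is that only two of the six fractal twindragons in $\mathbb R^3$ can be homeomorphic to a ball, and that even these two have faces which are not disks. We give a short proof that can be checked by hand. It computes no neighbor graph and no face-intersection graph. It also settles the two twindragons for which the original paper does not prove the first assertion.

## 1. Statement and background

A *self-affine tile* is a nonempty compact set $T$, equal to the closure of its interior, such that $MT$ is a union of $|\det M|$ translates of $T$ for an expanding integer matrix $M$. It is a *twindragon* if $|\det M|=2$. We work in $\mathbb R^3$ throughout.

A twindragon is a translate of $\{\sum_{n\ge1}\pm\frac12M^{-n}v\}$ for some vector $v$. Replacing $M$ by $-M$ does not change this set, so we may assume that $M$ has characteristic polynomial
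$$p(x)=x^3-sx^2-tx-2 .$$
By the Schur–Cohn test, $M$ is expanding exactly when $s+t\ge0$, $t-s\le2$ and $|2s+t|\le2$. This gives the well-known seven cases, which we name as in [1]:

| | $\mathcal A$ | $\mathcal B$ | $\mathcal C$ | $\mathcal D$ | $\mathcal E$ | $\mathcal F$ | $\mathcal G$ |
|---|---|---|---|---|---|---|---|
| $(s,t)$ | $(0,0)$ | $(-1,1)$ | $(1,-1)$ | $(0,1)$ | $(2,-2)$ | $(1,0)$ | $(0,2)$ |

The tile $\mathcal A$ is a parallelepiped. The other six are the fractal twindragons.

Since $T$ has interior points, $v,Mv,M^2v$ is a basis. We may therefore identify $\mathbb R^3$ with $\mathbb R[x]/(p)$, the vector $v$ with $1$, and $M$ with multiplication by $x$. After a translation,
$$T=\Big\{\sum_{n\ge1}\alpha_nx^{-n}:\ \alpha_n\in\{0,1\}\Big\}.$$
This set is symmetric about its center $o=\frac12\sum_{n\ge 1} x^{-n}$. For $k$ in the lattice $L=\mathbb Z[x]/(p)$, put $B_k=T\cap(T+k)$.

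Suppose that $T+k$ misses $\operatorname{int}T$. Then $B_k$ is a *face* if one of its points has an open neighborhood $U\subset T\cup(T+k)$. The further requirement $U\cap\partial T\subset B_k$ in [1, §7] is automatic, because $T+k$ is closed.

**Theorem.**

1. *If a connected self-affine tile in $\mathbb R^3$ has a center of symmetry that is not an interior point, then its interior is not simply connected.*
2. *The interiors of $\mathcal D$, $\mathcal E$ and $\mathcal G$ are not simply connected.*
3. *$\mathcal F$ is not a 3-manifold with boundary.*
4. *The face $B_x$ of $\mathcal C$ and the faces $B_x$ and $B_{x^2-1}$ of $\mathcal B$ have cut points.*

*Consequently, among the six fractal twindragons only $\mathcal B$ and $\mathcal C$ can be homeomorphic to a ball, and both have faces that are not homeomorphic to a disk.*

The consequence is immediate. A disk has no cut point, and by invariance of domain the interior of an embedded closed 3-ball is an open 3-ball.

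### Previous work

Part 1, and part 2 for $\mathcal D$ and $\mathcal E$, are Bandt's Theorem 12.2. The non-disk faces in part 4 come from his Propositions 12.7 and 12.9. His proof constructs the full neighbor graphs of $\mathcal B,\mathcal C,\mathcal D,\mathcal E$, with 18, 20, 34 and 34 vertices. It then identifies the faces and computes their intersections. For $\mathcal F$ and $\mathcal G$ he reports computations that rule out a polyhedral structure. He notes that his argument against being a ball fails there [1, after Example 12.4].

Later work gives sufficient conditions for a tile to be a ball. Conner and Thuswaldner [2] give an algorithmic criterion, and Thuswaldner and Zhang [6] treat a family of tiles with 14 neighbors. I know of no other proof of the results above, and of no earlier proof that $\mathcal F$ or $\mathcal G$ is not a ball.

### What is new

- Part 1 is reduced to Borsuk's theorem on odd maps. This replaces the construction of two linked curves in [1].
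- Part 2 needs just one eventually periodic integer sequence per tile. The case $\mathcal G$ is new.
- In part 4, one polynomial identity per tile replaces the enumeration of neighbors and of their intersections.
- Part 3 is new. A reader who wants only the cases proved in [1] can stop after Section 4.

The ideas of using the center of symmetry and of looking for cut points are Bandt's. So is the ray in the proof of Lemma 3. Recurrence (2) below is the usual neighbor recursion, written in the Horner basis familiar from shift radix systems. Section 5 uses the idea of the contact set of Gröchenig and Haas [3].

No result of [1] is assumed. We do not recompute its face counts or incidence lists, and we make no claim that $\mathcal B$ or $\mathcal C$ is a ball.

Besides Baire's theorem, we use three classical results.

- **Borsuk's theorem** [5, Proposition 2B.6]. An odd continuous map $S^2\to S^2$ has odd degree.
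- **Invariance of domain** [5, Theorem 2B.3]. A continuous injection of an open subset of $\mathbb R^3$ into $\mathbb R^3$ has open image.
- **Hata's criterion** [4, Theorem 4.6]. The attractor of two contractions is connected if its two images intersect.

## 2. Preliminaries

Let $T$ be a twindragon. The *cells of level $n$* are the sets
$$C_n(\ell)=x^{-n}(T+\ell),\qquad \ell\in L .$$
Their diameters tend to $0$ as $n\to\infty$. Since $xT=T\cup(T+1)$, the cell $C_n(\ell)$ is the union of its two *children* $C_{n+1}(x\ell)$ and $C_{n+1}(x\ell+1)$. Iterating gives
$$x^nT=\bigcup_\gamma\,(T+\gamma),\tag{1}$$
where $\gamma$ runs over the $2^n$ polynomials of degree less than $n$ with coefficients $0,1$. Since $L/xL=\mathbb Z/2$, the lattice $L$ is the disjoint union of $xL$ and $xL+1$.

**Lemma 1.**

(a) *The translates $T+k$, $k\in L$, cover $\mathbb R^3$, and $T$ is the closure of its interior.*

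(b) *If $k\neq0$ is represented by a polynomial with coefficients $0,\pm1$, then $T+k$ misses $\operatorname{int}T$.*

(c) *$B_1$ is a face, and $T$ is connected.*

*Proof.* (a) The set $T+L$ is closed, contains $L$, and satisfies $x(T+L)=T+L$. So it contains the dense set $\bigcup_n x^{-n}L$ and equals $\mathbb R^3$. By Baire's theorem $T$ has interior points. They are dense in $T$, because $T$ is a union of arbitrarily small affine copies of itself.

(b) Comparing volumes in (1) shows that the translates there overlap in null sets. By (a), each misses the interior of every other. Now write $k$ as a difference of two of the $\gamma$.

(c) Take an open ball $U\subset T$ and a cell of maximal level containing it. The two children of this cell are closed and cover $U$, and neither contains $U$. As $U$ is connected, it meets their intersection. Rescaling shows that $B_1$ is a face. In particular $B_1\ne\emptyset$, and Hata's criterion applies. ∎

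We use the following coordinates on $L$:
$$[u_1,u_2,u_3]=u_1(x^2-sx-t)+u_2(x-s)+u_3 .$$
Given $k=[u_1,u_2,u_3]\in L$ and a sequence $\delta_n\in\{0,\pm1\}$, extend $u$ by
$$u_{n+3}=s\,u_{n+2}+t\,u_{n+1}+2u_n+\delta_n\qquad(n\ge1).\tag{2}$$

**Lemma 2.** *We have $k+\sum_{n\ge1}\delta_nx^{-n}=0$ if and only if $u$ is bounded.*

*Proof.* Recurrence (2) says that $x[u_n,u_{n+1},u_{n+2}]+\delta_n=[u_{n+1},u_{n+2},u_{n+3}]$. Hence
$$[u_{n+1},u_{n+2},u_{n+3}]=x^n\Big(k+\sum_{j\le n}\delta_jx^{-j}\Big).$$
If $u$ is bounded, multiply by $x^{-n}$ and let $n\to\infty$. Conversely, if the full sum vanishes, the right side equals $-\sum_{j\ge1}\delta_{n+j}x^{-j}$, which is bounded in $n$. ∎

## 3. The center: proof of parts 1 and 2

**Lemma 3.** *Let $T\subset\mathbb R^3$ be compact, connected and centrally symmetric, with nonempty interior. Suppose that some translate $T+k$ contains the center of $T$ and misses $\operatorname{int}T$. Then $\operatorname{int}T$ is not simply connected.*

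*Proof.* Put the center at $0$. Clearly $k\neq0$. Choose a point of $T+k$ that maximizes $\langle\cdot,k\rangle$, and attach to it the ray in direction $k$. This ray misses $T$. Its union $Z$ with $T+k$ is connected and unbounded, contains $0$, and misses $\operatorname{int}T$.

Suppose that $\operatorname{int}T$ is simply connected. A path in it from a point $y$ to $-y$, followed by the negative of that path, is an odd map from the equator of $S^2$ into $\operatorname{int}T$. Extend this map over the upper hemisphere, and then by oddness to $\psi:S^2\to\operatorname{int}T$.

By Borsuk's theorem, $\psi$ has odd winding number about $0$. But the winding number is constant on the connected set $Z$ and vanishes far away, a contradiction. ∎

**Proof of part 1.** Subdivide the tile into $|\det M|^n$ translates of $M^{-n}T$. As in Lemma 1(b), each of these pieces misses the interior of every other. For large $n$, some piece $P$ lies in an open ball contained in $T$. The center of $P$ is then interior to $T$ but not to $P$, so it belongs to another piece. Lemma 3 applies to $P$, which is an affine copy of $T$. ∎

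**Proof of part 2.** In the following table a bar denotes periodic repetition, and $\pm$ stands for $\pm1$.

| Tile | $k$ | $u_1,u_2,\dots$ | $\delta_1,\delta_2,\dots$ |
|---|---|---|---|
| $\mathcal D$ | $x-1$ | $0,\ \overline{2,-2,1,1,-2,2,-1,-1}$ | $-,\ \overline{-,+,-,-,+,-,+,+}$ |
| $\mathcal E$ | $x^3-x^2-1$ | $2,0,-2,\ \overline{-1,1,1,-1}$ | $-,-,+,\ \overline{+,+,-,-}$ |
| $\mathcal G$ | $x^2-x-1$ | $2,-2,2,\ \overline{-1,-1,3,-3,3}$ | $-,-,+,\ \overline{+,-,-,-,-}$ |

In each row, $[u_1,u_2,u_3]=2k\ne0$ and (2) holds. Lemma 2 gives $2k+\sum\delta_nx^{-n}=0$. Since no $\delta_n$ is zero,
$$o=k+\sum_{n\ge1}\frac{1+\delta_n}{2}\,x^{-n}\in T+k .$$
By Lemma 1, $T$ is connected and $T+k$ misses $\operatorname{int}T$. So Lemma 3 applies. ∎

## 4. Cut points: proof of part 4

**Lemma 4.** *For $\mathcal B$ and $\mathcal C$, every bounded integer solution of (2) with $|\delta_n|\le1$ satisfies $|u_n|\le1$ for all $n$.*

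*Proof.* Let $\mu=\max_n|u_n|$. Recurrence (2) reads $p(S)u=\delta$, where $S$ is the shift. Hence $(qp)(S)u=q(S)\delta$ for every polynomial $q$.

For $\mathcal C$, the identity
$$(3x^4+x^3-2x^2+4x+8)\,p(x)=3x^7-2x^6+x^4-16$$
gives $16\mu\le6\mu+18$. So $\mu\le1$.

For $\mathcal B$, the identity
$$(x^2-x+2)\,p(x)=x^5+x^2-4$$
gives $|u_{n+5}+u_{n+2}-4u_n|\le4$. So $\mu\le2$, and $u_n=2$ forces $u_{n+2}=u_{n+5}=2$. In that case $u$ is eventually equal to $2$, and $\delta$ is eventually equal to $2p(1)=-2$, which is impossible. The value $u_n=-2$ is excluded in the same way. ∎

An *address pair* of $y\in B_k$ is a pair $(\alpha,\beta)$ of $0,1$-sequences such that
$$y=\sum\alpha_nx^{-n}=k+\sum\beta_nx^{-n}.$$
The address pairs of all points of $B_k$ form a compact set, on which $y$ depends continuously. We use three observations.

- By Lemmas 2 and 4, the sequence $u$ determined by $k$ and $\delta=\beta-\alpha$ takes only the values $0,\pm1$.
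- If $(\alpha,\beta)$ and $(\alpha',\beta')$ are address pairs of the same point, then so is $(\alpha,\beta')$.
- The reflection in $m=o+k/2$ preserves $B_k$ and sends $(\alpha,\beta)$ to $(1-\beta,1-\alpha)$. If no $\delta_n$ is zero, the pair is fixed, so $y=m$.

Take $k=x$ for $\mathcal C$ and $k=x^2-1$ for $\mathcal B$.

**$B_k$ is a face.** By Lemma 1(b), $T+k$ misses $\operatorname{int}T$. We have $x^3k+\gamma'=\gamma+1$, where $(\gamma,\gamma')=(x+1,0)$ for $\mathcal C$ and $(\gamma,\gamma')=(1,x)$ for $\mathcal B$. By (1),
$$C_3(\gamma)\subset T,\qquad C_3(\gamma+1)\subset T+k .$$
Lemma 1(c) now shows that $B_k$ is a face. The same inclusions hold with $\gamma+x^2$ in place of $\gamma$. So $B_k$ contains two different translates of $x^{-3}B_1$, and has more than one point.

To show that $m$ is a cut point, it therefore suffices to write $B_k=X\cup Y$, where $X$ and $Y$ are compact, are exchanged by the reflection, and meet only in $m$. Below, an arrow labeled $\delta_n$ leads from $(u_n,u_{n+1},u_{n+2})$ to $(u_{n+1},u_{n+2},u_{n+3})$.

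**The tile $\mathcal C$.** Here $k=[0,1,1]$ and
$$u_{n+3}=u_{n+2}-u_{n+1}+2u_n+\delta_n .$$
The second triple is $(1,1,\delta_1)$. The triples $(1,-1,0)$ and $(1,-1,1)$ cannot occur, since the next term would exceed $1$. So if $\delta_1\neq0$, all later steps are forced. Up to a common sign they are
$$(1,1,1)\xrightarrow{-1}(1,1,1),\qquad (1,1,-1)\xrightarrow{-1}(1,-1,-1)\xrightarrow{-1}(-1,-1,1).$$
No label is zero. Thus there are address pairs with $\alpha_1\ne\beta_1$, and all of them describe $m$.

Let $X$ be the set of points having an address pair with $\alpha_1+\beta_1\le1$. Define $Y$ likewise by $\alpha_1+\beta_1\ge1$. These sets are compact, cover $B_k$, and are exchanged by the reflection. A point of $X\cap Y$ has an address pair with $\alpha_1\ne\beta_1$, obtained by mixing two pairs if necessary. Hence $X\cap Y=\{m\}$.

**The tile $\mathcal B$.** Here $k=[1,-1,1]$ and
$$u_{n+3}=-u_{n+2}+u_{n+1}+2u_n+\delta_n .$$
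The triples $(1,1,-1)$ and $(1,0,-1)$ cannot occur, since the next term would exceed $1$. Nor can $(-1,1,1)$, whose only possible successor is $(1,1,-1)$. So from $(1,-1,1)$ there are just two ways to continue:
$$(1,-1,1)\xrightarrow{-1}(-1,1,-1),$$
$$(1,-1,1)\xrightarrow{0}(-1,1,0)\xrightarrow{+1}(1,0,0)\xrightarrow{-1}(0,0,1).$$
From $(-1,1,-1)$ the continuations are the negatives of these.

Always choosing the first option gives the pair $\alpha^*=1010\ldots$, $\beta^*=0101\ldots$, which describes $m$. Every other address pair $(\alpha,\beta)$ has the following property.

> $(*)$ At the first place where $(\alpha,\beta)$ deviates from $(\alpha^*,\beta^*)$, exactly one of the two sequences deviates. At the next two places neither does.

Let $j(\alpha)$ be the first place where $\alpha$ differs from $\alpha^*$, and $j(\beta)$ the first place where $\beta$ differs from $\beta^*$. Either may be $\infty$. Let $X$ be the set of points having an address pair with $j(\alpha)\le j(\beta)$. Define $Y$ likewise by $j(\beta)\le j(\alpha)$. Both conditions are closed, so $X$ and $Y$ are compact. They cover $B_k$, contain $m$, and are exchanged by the reflection.

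Suppose that $y\in X\cap Y$ and $y\ne m$. By $(*)$, the point $y$ has address pairs $(\alpha,\beta)$ and $(\alpha',\beta')$ with $j(\alpha)<j(\beta)$ and $j(\beta')<j(\alpha')$. By symmetry we may assume $j:=j(\alpha)\le j(\beta')$. Applying $(*)$ to the mixed pair $(\alpha,\beta')$ gives
$$j+2<j(\beta')<j(\alpha').$$
Thus $\alpha$ and $\alpha'$ agree before place $j$, differ at $j$, and agree at $j+1$ and $j+2$.

Both describe $y$, so $(\alpha,\alpha')$ is an address pair for the translation $0$. Its sequence $u$ therefore contains the block $\pm(0,0,1,-1,2)$, contrary to Lemma 4. Hence $X\cap Y=\{m\}$.

Finally, consider $B_x$ for $\mathcal B$. Since $x=[0,1,-1]$, we get $u_4=2+\delta_1$, which forces $\delta_1=-1$. So $B_x=x^{-1}(B_{x^2-1}+1)$ is the intersection of the cells $C_1(1)\subset T$ and $C_1(x^2)\subset T+x$. It is therefore also a face with a cut point. ∎

## 5. The tile $\mathcal F$: proof of part 3

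Now $p=x^3-x^2-2$. Put $d=x^2-x-1$. Then $2d=x^2+x^5+x^6-x^7$. By Lemma 1(b), each of the tiles $T$, $T+d$, $T+2d$ misses the interiors of the other two.

**Lemma 5.** *There is a point $z\in T\cap(T+2d)$ with an open neighborhood $N$ such that $N\cap\partial T\subset T+d$.*

**Proof of part 3.** Suppose that $T$ is a 3-manifold with boundary. By invariance of domain, its manifold boundary is $\partial T$. Since $z\in T+2d$, we have $z\in\partial T$.

Let $O\subset N\cap\partial T$ be a small open disk around $z$. Then $O\subset\partial(T+d)$ as well. Boundary charts at $z$ give continuous injections
$$O\times[0,1)\to T,\qquad O\times(-1,0]\to T+d,$$
which are the inclusion on $O\times\{0\}$ and send all other points into the respective interiors. Together they form a continuous injection $O\times(-1,1)\to T\cup(T+d)$.

The image is open by invariance of domain, and it contains $z\in T+2d$. By Lemma 1(a) it meets $\operatorname{int}(T+2d)$, a contradiction. ∎

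**Proof of Lemma 5.** Every $\ell\in L$ can be written uniquely as $x\,\pi(\ell)+\varepsilon$ with $\pi(\ell)\in L$ and $\varepsilon\in\{0,1\}$. The parent of $C_n(\ell)$ is then $C_{n-1}(\pi(\ell))$. Put $\varphi_\varepsilon(k)=\pi(k+\varepsilon)$, so that
$$\pi(\ell+k)-\pi(\ell)=\varphi_\varepsilon(k).\tag{3}$$
By (2),
$$\varphi_\varepsilon[u_1,u_2,u_3]=\Big[\Big\lfloor\frac{u_3-u_2+\varepsilon}{2}\Big\rfloor,\,u_1,\,u_2\Big].$$
In particular $\varphi_\varepsilon(0)=0$ and $\varphi_\varepsilon(-k)=-\varphi_{1-\varepsilon}(k)$.

*Step 1: two tables.* Let $V$ consist of $0$, the eight vectors below, and their negatives. The table shows that $\varphi_0$ and $\varphi_1$ map $V$ into itself.

| $k$ | $\varphi_0(k)$ | $\varphi_1(k)$ |
|---|---|---|
| $a=[0,0,1]$ | $0$ | $c$ |
| $b=[0,1,0]$ | $-d$ | $a$ |
| $c=[1,0,0]$ | $b$ | $b$ |
| $d=[1,0,-1]$ | $-f$ | $b$ |
| $e=[0,1,-1]$ | $-d$ | $-d$ |
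| $f=[1,-1,0]$ | $e$ | $h$ |
| $g=[1,-1,-1]$ | $e$ | $e$ |
| $h=[1,1,-1]$ | $-g$ | $-g$ |

Let $\omega=x+x^2+x^5+x^6+x^9$ and $\Phi(k)=\pi^{10}(\omega+k)$. By (3), $\Phi$ is obtained by applying $\varphi_\varepsilon$ successively for $\varepsilon=0,1,1,0,0,1,1,0,0,1$. The successive images of $V$ and of $2d=[2,0,-2]$ are as follows.

| $\varepsilon$ | image of $V$, omitting $0$ | image of $2d$ |
|---|---|---|
| 0 | $-a,\pm b,-c,\pm d,\pm e,-f,\pm g,-h$ | $[-1,2,0]$ |
| 1 | $a,\pm b,\pm d,\pm e,f,g$ | $[-1,-1,2]$ |
| 1 | $a,b,c,\pm d,e,f,h$ | $[2,-1,-1]$ |
| 0 | $\pm b,-d,e,-f,-g$ | $[0,2,-1]$ |
| 0 | $-a,-b,-d,-e,-h$ | $[-2,0,2]$ |
| 1 | $d,f,g$ | $[1,-2,0]$ |
| 1 | $b,e,h$ | $[1,1,-2]$ |
| 0 | $-d,-g$ | $[-2,1,1]$ |
| 0 | $-b,-e$ | $[0,-2,1]$ |
| 1 | $d$ | $[2,0,-2]$ |

Thus
$$\Phi(V)=\{0,d\},\qquad\Phi(0)=0,\qquad\Phi(2d)=2d.\tag{4}$$

*Step 2: the point $z$ and its neighborhood.* The map $y\mapsto x^{-10}(y+\omega)$ is a contraction in a suitable norm. Let $z$ be its fixed point. The map sends $T+k$ onto $C_{10}(\omega+k)$, which is a descendant of $T+\Phi(k)$. By (4) it maps each of $T$ and $T+2d$ into itself, so both contain $z$.

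Consider the finite set $K=\{k\in L:z\in T+k\}$. The cells of level 10 containing $z$ are exactly the $C_{10}(\omega+k)$ with $k\in K$. A cell of level 0 contains $z$ if and only if one of its descendants of level 10 does. Hence $\Phi(K)=K$, and so $\Phi$ is injective on $K$.

It follows that $C_{10}(\omega)$ is the only level-10 descendant of $T$ containing $z$. Let $N$ be the complement of the union of the other level-10 descendants of $T$.

*Step 3: the boundary in $N$.* Let $y\in N\cap\partial T$. The lattice translates of $T$ form a locally finite closed cover of $\mathbb R^3$, so $y$ lies in a translate other than $T$. Thus for each $n$ there are cells $C_n(\ell)$ and $C_n(\ell')$ containing $y$ with $\pi^n(\ell)=0\ne\pi^n(\ell')$.

The difference $\ell-\ell'$ lies in the bounded set $T-T$. So $\ell$ and $\ell'$ are joined by a path with steps $\pm a,\pm b,\pm c$ whose length is bounded independently of $n$. This path has consecutive points $\lambda,\lambda'$ with $\pi^n(\lambda)=0\ne\pi^n(\lambda')$. As $n\to\infty$, the cells $C_n(\lambda)$ and $C_n(\lambda')$ converge to $y$.

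For large $n$ we have $C_n(\lambda)\subset N$, which forces $\pi^{n-10}(\lambda)=\omega$. Since $\lambda'-\lambda\in V$, equation (3) and the invariance of $V$ give $\pi^{n-10}(\lambda')\in\omega+V$. By (4), the nonzero vector $\pi^n(\lambda')$ equals $d$. Hence $C_n(\lambda')\subset T+d$ for all large $n$. As $T+d$ is closed, $y\in T+d$. ∎

This completes the proof of the theorem.
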